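\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{hyperref}

\newcommand{\mso}{\textsc{mso}\xspace}
\newcommand{\hr}{\textsc{hr}\xspace}
\newcommand{\vr}{\textsc{vr}\xspace}
\newcommand{\alg}{\mathbf A}
\newcommand{\field}{\mathbb F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Recognizability in three rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boja\'nczyk showed that a graph language is recognizable in all finitely generated subalgebras of the \hr-algebra, or of the \vr-algebra, if and only if its inverse images under \mso transductions from trees are definable in \mso. We give a short proof from first principles. Instead of converting a transduction into one that outputs terms, we cut its input tree once, and let the two sides exchange three rounds of messages. The method also applies to representable matroids.
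\end{abstract}

\section{Introduction}

The subject of this paper is the relationship between two notions of recognizability for graphs. The first one, due to Courcelle, uses congruences in the \hr- and \vr-algebras, which correspond to treewidth and cliquewidth~\cite{Cou90,CE12}. The second one, due to Boja\'nczyk~\cite{Boj23}, uses only monadic second-order logic (\mso): the inverse image of the language under every \mso transduction from trees should be definable. The theorem in~\cite[Section 5.1]{Boj23} says that the two notions agree, provided that the congruence may be chosen separately in each finitely generated subalgebra. No result in~\cite{Boj23} is labelled as the main one. We regard this theorem as such, since it justifies the central definition, and we give a simpler proof of it, for both algebras and for arbitrary transductions from unranked unordered trees (Theorem~\ref{thm:main}).

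The difficult implication goes from algebra to logic. In~\cite{Boj23}, it is deduced from two results that are not reproved there. The first is the construction of Courcelle and Engelfriet~\cite{CE95}, which factors a transduction from binary trees to graphs as a transduction that outputs terms, followed by evaluation. The second is Courcelle's theorem on order-invariant properties of trees~\cite{Cou96}, which is used to pass to unranked trees.

The other routes that we know of also start from~\cite{CE95}, to bound the width of the output graphs, and then need more. One can use definable decompositions, which were constructed by Boja\'nczyk and Pilipczuk for treewidth~\cite{BP16}, and recently by Siebertz for cliquewidth~\cite{Sie26}. For treewidth, one can also pass to the whole algebra by a theorem of Courcelle and Lagergren~\cite{CL96}, see also~\cite{IZ26}, and then apply the theorem of Blumensath and Courcelle that inverse transductions preserve recognizability~\cite{BC06}.

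Our proof uses none of these results. It rests on the observation that no decomposition of the output graph has to be defined in logic. To show that a tree language is definable, it is enough to look at one cut of the input tree at a time, and to bound the information that has to cross it. There are three ingredients.
\begin{description}
\item[Pieces (Definition~\ref{def:piece}).] A set of elements in a graph determines a member of the algebra, called its piece. The piece of a disjoint union is built from the pieces of its two parts.
\item[Protocols (Lemma~\ref{lem:protocol}).] A tree language is definable if two players, who hold the two sides of a cut, can decide it by exchanging boundedly many bits. The players may compute whatever they like.
\item[Colours (Lemma~\ref{lem:colours}).] Across a cut, the relation in the output graph depends only on boundedly many colours. This lets each player construct their own piece, and announce its congruence class.
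\end{description}
The only results that we use without proof are the normal form for transductions and the Feferman--Vaught theorem. The width bound of Courcelle and Engelfriet comes out as a corollary. We do not recover their factorization, which is a stronger statement with other uses. In the last section, which is not needed for the main theorem, we apply the same method to matroids.

The ingredients have precedents. Annotating elements with logical types, in order to split a transduction along a disjoint union, is the method of~\cite{BC06}, which is the work closest to ours. Building \vr-terms from neighbourhood classes is standard, see~\cite{OS06}. The use of small colour classes as ports goes back to comparisons of cliquewidth and treewidth for sparse graphs, such as~\cite{GW00}. For strings, the description of regularity by protocols is classical, see~\cite{YBLS26,YF26} for recent developments. The easy implication follows the same lines as in~\cite{Boj23}. Our contribution is the protocol in Section~\ref{sec:hard}, together with the induction on sides that supports it, which replace the factorization.

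\section{\mso transductions}

In this section, we fix the logical terminology. As in~\cite{Boj23}, all structures are finite and \mso includes modulo counting. \emph{Trees} are rooted, unranked and unordered, and they are given by the parent relation. In a \emph{labelled tree}, the nodes also carry letters from a finite alphabet.

Graphs are undirected and have no self-loops. A graph is viewed as a structure with one binary relation $E$, in one of two ways. Under \emph{edge representation}, the elements are the vertices, and $E$ is adjacency. Under \emph{incidence representation}, the elements are the vertices and edges, and $E(v,e)$ says that $v$ is an endpoint of $e$. In the second case we allow parallel edges.\footnote{To forbid them, add this first-order condition to the sentence $\varphi$ of the transduction in Lemma~\ref{lem:evaluation}. Nothing else changes.}

We use \mso transductions in normal form~\cite[Theorem 7.14]{CE12}. A \emph{deterministic transduction} from labelled trees to graphs is given by a number $k$ and \mso formulas
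\[
\varphi, \qquad \varphi_i(x), \qquad \varphi_{ij}(x,y) \qquad \text{for } i,j \in \{1,\ldots,k\}.
\]
The output is defined when the input satisfies $\varphi$, and then it must represent a nonempty graph. Its elements are the pairs $(x,i)$ such that the node $x$ satisfies $\varphi_i$, and $E$ relates $(x,i)$ to $(y,j)$ when $\varphi_{ij}(x,y)$ holds. A general \emph{\mso transduction} from trees to graphs labels its input nondeterministically, and then applies a deterministic transduction.

\begin{definition}[\cite{Boj23}]
Fix one of the two representations. A graph language $L$ is \emph{recognizable} if for every \mso transduction $f$ from trees to graphs, the set $f^{-1}(L)$ of trees with some output in $L$ is definable in \mso.
\end{definition}

\subparagraph*{Cuts and types.}
A \emph{cut} of a labelled tree consists of a node $z$, called the \emph{centre}, and an ordered partition of the nodes into two possibly empty \emph{sides}, such that every tree edge between the sides is incident with $z$. We view a side as a structure: it is the induced labelled forest, with three unary predicates that mark whichever of $z$, the parent of $z$, and the children of $z$ it contains.

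Fix a number $r$. The \emph{type} of a structure, possibly with distinguished elements, is the set of formulas that it satisfies, among those with quantifier rank and moduli at most $r$. For a fixed vocabulary and number of distinguished elements, there are finitely many types. The Feferman--Vaught theorem says that the type of a disjoint union is determined by the types of its two parts, see~\cite[Chapter 5]{CE12}. A tree is defined without quantifiers in the disjoint union of the sides of a cut, and so we get the following.

\begin{fact}\label{fact:fv}
For a cut of a labelled tree, the type of the tree with some distinguished nodes is determined by the types of the two sides, each taken with the distinguished nodes that it contains.
\end{fact}

\section{Algebras}

In this section, we recall the two algebras from~\cite[Sections 2.3 and 2.5]{CE12} and state the theorem. \emph{Names} are positive integers, and a \emph{sort} is a finite set of names.
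\begin{itemize}
\item \emph{The \hr-algebra}, used with incidence representation. A member is a graph with an injective map from its sort to the vertices. The named vertices are called \emph{ports}. The constants are the empty graph, a single port, and an edge between two ports. One can rename the ports bijectively, and one can forget a name while keeping its vertex. The binary operation is \emph{parallel composition}, which takes the disjoint union and fuses ports with equal names. Ordinary graphs have sort $\emptyset$.
\item \emph{The \vr-algebra}, used with edge representation. A member is a graph in which every vertex has a name, and its sort is the set of names used. The constants are the empty graph and a single vertex. One can rename by an arbitrary function, and one can add all edges between vertices named $a$ and vertices named $b$, for $a \neq b$. The binary operation is disjoint union. Ordinary graphs have sort $\{1\}$.
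\end{itemize}
Each operation has fixed input and output sorts, and mentions only names from these sorts. In either algebra, let $\alg_n$ be the subalgebra that consists of the finitely many operations with sorts contained in $\{1,\ldots,n\}$, and of the members that they generate.

A language is \emph{weakly recognizable} if, in every finitely generated subalgebra, it is a union of classes of some congruence of finite index. A finitely generated subalgebra has finitely many sorts, so it lies in some $\alg_n$. Since congruences restrict to subalgebras, only the subalgebras $\alg_n$ need to be considered.

\begin{theorem}[Boja\'nczyk]\label{thm:main}
A graph language is recognizable under incidence representation if and only if it is weakly recognizable in the \hr-algebra. The same holds for edge representation and the \vr-algebra.
\end{theorem}

The proof is in Section~\ref{sec:recognizability}. Its algebraic part is the following notion.

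\begin{definition}[Piece]\label{def:piece}
Let $U$ be a set of elements in a graph. Its \emph{piece} is the following member of the algebra, defined up to the choice of names.
\begin{itemize}
\item In the \hr-algebra, define the \emph{boundary} $\partial U$ to be the set of vertices $v$ that are an endpoint of some edge $e$ such that exactly one of $v,e$ is in $U$. The piece is the subgraph $U \cup \partial U$, that is, $U$ together with the endpoints of its edges. The ports are $\partial U$.
\item In the \vr-algebra, partition $U$ into \emph{groups} of vertices that have the same neighbours outside $U$. The piece is the subgraph induced by $U$, with one name for each group.
\end{itemize}
The \emph{width} of $U$ is the number of names in its piece.
\end{definition}

In particular, the piece of the set of all elements is the graph itself. We say that a piece is in $\alg_n$ if this is true for some choice of names from $\{1,\ldots,n\}$. By renaming, it is then true for every such choice.

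\begin{lemma}\label{lem:merge}
Let $U_1,U_2$ be disjoint sets of width at most $n/2$. If their pieces are in $\alg_n$, then so is the piece of $U = U_1 \cup U_2$.
\end{lemma}
\begin{proof}
In the \vr-algebra, use disjoint names for the two pieces and take their disjoint union. Between a group of $U_1$ and a group of $U_2$, the graph has either all edges or none, so the missing edges can be added. Each of these groups is contained in a group of $U$, so a renaming gives the piece of $U$.

In the \hr-algebra, give distinct names to the vertices of $\partial U_1 \cup \partial U_2$, and use them in both pieces. The pieces share no edges, and every shared vertex $v$ is a port in both. Indeed, by symmetry assume $v \notin U_2$. Then $v \in \partial U_2$, and $v$ is an endpoint of some edge $e \in U_2$. If $v \in U_1$, then $e$ witnesses $v \in \partial U_1$. If not, then $v \in \partial U_1$ because $v$ is in the first piece. Therefore, the parallel composition is the union of the two subgraphs. Since $\partial U \subseteq \partial U_1 \cup \partial U_2$, it remains to forget the ports outside $\partial U$.
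\end{proof}

\section{Protocols}

In this section, we give the criterion that will be used to prove definability. In a \emph{protocol}, Alice receives the first side of a cut of a labelled tree, and Bob receives the second side. They exchange a bounded number of messages from a finite set. Each message is an arbitrary function of the sender's side and of the earlier messages. The protocol \emph{decides} a language $K$ if the sequence of messages, called the \emph{transcript}, determines whether the tree is in $K$.

The proof below is the usual rectangle argument, followed by Courcelle's argument for the definability of recognizable tree languages~\cite[Theorem 5.3]{Cou90}.

\begin{lemma}\label{lem:protocol}
If a language $K$ of labelled trees is decided by a protocol, then it is definable in \mso.
\end{lemma}
\begin{proof}
A \emph{context} $C$ is a labelled tree with a distinguished node. For a possibly empty forest $F$, let $C[F]$ be the tree in which the roots of $F$ become extra children of that node. This tree comes with a cut, whose first side depends only on $C$ and whose second side depends only on $F$. Write $F \sim F'$ if
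\[
C[F] \in K \iff C[F'] \in K \qquad \text{for every context $C$.}
\]
Let $T(F)$ be the set of transcripts of $C[F]$, as $C$ ranges over all contexts. Suppose that $T(F) = T(F')$. For every $C$, the transcript of $C[F]$ is also the transcript of some $C'[F']$. By induction on the messages, it is then the transcript of $C[F']$. Hence $F \sim F'$. It follows that $\sim$ has finitely many classes.

The relation $\sim$ is compatible with taking the disjoint union with another forest, and with adding a labelled root, because both can be absorbed into the context. Thus the classes form a finite commutative monoid under disjoint union. Choose $p \ge 1$ so that $pm = 2pm$ for all $m$ in this monoid. A sum is then determined by the multiplicities of its summands, counted up to threshold $p$ and modulo $p$. An \mso sentence can therefore guess, for every node, the class of the forest of its proper descendants, and check this guess against the labels and guesses of its children. The label and guess at the root determine membership in $K$.
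\end{proof}

\section{Recognizability}\label{sec:recognizability}

We now prove Theorem~\ref{thm:main}, for both algebras at once.

\subsection{From algebra to logic}\label{sec:hard}

Let $L$ be weakly recognizable. A nondeterministic labelling amounts to existential set quantification. It is therefore enough to show that $f^{-1}(L)$ is definable for a deterministic transduction $f$ on labelled trees. Fix such an $f$, with $k$ copies, and choose $r$ large enough for all of its formulas. Given a cut of the input tree, we say that an output element $(x,i)$ belongs to the side, and to the player, that has the node $x$.

\begin{lemma}\label{lem:colours}
There is a finite set $Q$ of colours, each belonging to one player, and a relation $R$ between colours of different players, with the following property. The types of the two sides determine whether the output is defined. If it is, then a player who is told the type of the other side can compute their own elements, the relation $E$ on them, and a colouring of them by their own colours, such that
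\[
E(u,v) \iff R(\text{colour of $u$},\ \text{colour of $v$})
\]
whenever $u$ and $v$ belong to different players.
\end{lemma}
\begin{proof}
The colour of $(x,i)$ consists of its player, the number $i$, and the type of its side with $x$ distinguished. Apply Fact~\ref{fact:fv} to the formulas $\varphi$, $\varphi_i$ and $\varphi_{ij}$.
\end{proof}

It follows that the elements of a side form a set of width at most $2|Q|$. In the \vr-algebra, this is because vertices of the same colour are in the same group. In the \hr-algebra, a boundary vertex $v$ is an endpoint of an edge $e$ that belongs to the other player. By the lemma, every element with the colour of $v$ is also an endpoint of $e$. An edge has only two endpoints, and so
\begin{equation}\label{eq:two}
\begin{gathered}
\text{the colour of a boundary vertex is used by at most two elements,}\\
\text{all of which are boundary vertices.}
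\end{gathered}
\end{equation}

\begin{lemma}\label{lem:sides}
Let $n = 4\max(k,|Q|)$. For every cut of a tree on which $f$ is defined, the elements of each side form a set whose piece is in $\alg_n$.
\end{lemma}
\begin{proof}
The piece of a set with at most one element is a constant, possibly with its port forgotten. A set with at most $k$ elements has width at most $2k$, so repeated use of Lemma~\ref{lem:merge} puts its piece in $\alg_n$. This covers sides with at most one node.

By induction and Lemma~\ref{lem:merge}, it remains to partition every larger side $X$ into two smaller sides, of other cuts. For a node $z$, define its \emph{blocks} to be $\{z\}$ and the connected components left after removing $z$. The sides with centre $z$ are exactly the unions of blocks. If $X$ has at least two blocks, separate one from the rest. Otherwise $X$ is a single component. It is then also a side whose centre is the neighbour of $z$ in $X$, and for this centre it has at least two blocks.
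\end{proof}

Take a congruence of finite index on $\alg_n$ such that $L \cap \alg_n$ is a union of its classes. Identify $Q$ with $\{1,\ldots,|Q|\}$. The following protocol decides $f^{-1}(L)$.
\begin{enumerate}
\item The players announce the types of their sides. If the output is undefined, they stop.
\item For each of their colours, they announce whether it is used by zero, one, or at least two elements.
\item They construct their pieces, and announce the congruence classes of these pieces.
\end{enumerate}
We need to explain the construction in the third round. Let $G$ be the output graph.

\subparagraph*{The \vr-algebra.}
Two vertices of one player are in the same group exactly when their colours are related by $R$ to the same used colours of the other player. Hence each player knows their own groups, and can name each group by the least colour in it. The graph $G$ is obtained by taking the disjoint union of the two pieces, adding edges between all pairs of their names that are in $R$, and renaming everything to $1$.

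\subparagraph*{The \hr-algebra.}
The two pieces have the same boundary. A used colour $a$ is the colour of a boundary vertex exactly when $R(a,b)$ holds for some used colour $b$. By~\eqref{eq:two}, both players know how many boundary vertices there are of each colour. Those of colour $a$ get the names $2a-1$ and, if there is a second one, $2a$. Their owner decides which is which, by an arbitrary rule fixed in advance.

Alice obtains her piece by adding Bob's boundary vertices to her own elements, with incidences given by $R$. She does not need to know Bob's decisions, because two of his vertices with the same colour are endpoints of the same edges of hers. Bob does likewise. As in the proof of Lemma~\ref{lem:merge}, the graph $G$ is the parallel composition of the two pieces, with all ports forgotten.

\medskip
In both cases, the pieces use names up to $2|Q| \le n$, and they are in $\alg_n$ by Lemma~\ref{lem:sides}. The graph $G$ is obtained from them by operations of $\alg_n$ that depend only on the transcript. Hence the transcript determines the congruence class of $G$, and therefore whether $G \in L$. By Lemma~\ref{lem:protocol}, the language $f^{-1}(L)$ is definable. \qed

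\subsection{From logic to algebra}\label{sec:easy}

Fix $n$, and number the operations of $\alg_n$ starting from $1$. The \emph{code} of a term is the tree obtained by attaching $i$ new leaves to each node that has the $i$-th operation, and then erasing the labels and the sibling order. The code determines the value of the term, since the binary operations are commutative.

\begin{lemma}\label{lem:evaluation}
There is an \mso transduction from trees to graphs which maps the code of a term to its value, if this value is a nonempty ordinary graph, and which is undefined on all other trees.
\end{lemma}
\begin{proof}
The nodes of the term are the non-leaves of the code. Their operations, and the consistency of sorts, are first-order definable. A name can be followed upwards from a constant, with each operation keeping, changing or forgetting it. This is a run of a finite automaton along a path, so it is definable in \mso.

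In the \vr-algebra, the vertices are the occurrences of one-vertex constants. Two of them are adjacent if some common ancestor adds edges between the names that they have at that ancestor. In the \hr-algebra, the edges are the occurrences of edge constants. Every vertex of an ordinary graph is forgotten exactly once, so the vertices can be represented by the occurrences of forget operations. The endpoints of an edge are the nodes where its two names, followed upwards, are forgotten.
\end{proof}

Let $L$ be recognizable. Its inverse image under this transduction is defined by a sentence $\psi$. Choose $r$ large enough for $\psi$. For members $A,B$ of $\alg_n$ with the same sort, write $A \equiv B$ if
\[
p[A] \in L \iff p[B] \in L
\]
holds for every term $p$ over $\alg_n$ with one hole of that sort. This is a congruence, and $L \cap \alg_n$ is a union of its classes. Suppose that two terms $s,s'$ have the same sort, and that their codes, with the roots marked, have the same type. By Fact~\ref{fact:fv}, the codes of $p[s]$ and $p[s']$ agree on $\psi$ for every $p$. Hence the values of $s$ and $s'$ are equivalent, and so $\equiv$ has finite index. This proves Theorem~\ref{thm:main}. \qed

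\medskip
Lemma~\ref{lem:evaluation}, together with Lemma~\ref{lem:sides} for the side that contains all nodes, also gives the logical description of bounded treewidth and cliquewidth.

\begin{corollary}[Courcelle and Engelfriet~\cite{CE95}]\label{cor:width}
A class of graphs is contained in the image of an \mso transduction from trees if and only if it is contained in some $\alg_n$.
\end{corollary}

\section{Matroids}

As a further application, we prove the analogous results of~\cite{Boj23} for matroids represented over a finite field $\field$. Such a matroid is a finite set of elements, each of which is assigned a vector. The \emph{independence representation} has a predicate for independent sets. The \emph{null representation} has a predicate for linear combinations that are equal to zero, with a combination given by one set for each nonzero coefficient. In a transduction, a set of output elements is described by $k$ sets of nodes.

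In the algebra, each name in the sort is also assigned a vector, called a port, and only the linear dependencies between elements and ports matter.\footnote{In~\cite{Boj23}, the ports are described as elements. We allow arbitrary vectors, as in~\cite{Hli06}. This is needed to generate long circuits with boundedly many ports.} Ordinary matroids have sort $\emptyset$. The constants are the members with at most one element. The operations are the direct sum of members with disjoint sorts, the quotient by a linear combination of ports, and the replacement of the ports by linear combinations of them. Up to notation, terms are the parse trees of Hlin\v{e}n\'y, and so being contained in some $\alg_n$ is the same as having bounded branchwidth~\cite{Hli06}.

\begin{theorem}
Theorem~\ref{thm:main} and Corollary~\ref{cor:width} hold for this algebra, under either representation.
\end{theorem}
\begin{proof}
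We replace the four steps that were specific to graphs.

\emph{Evaluation.} The elements are the occurrences of one-element constants. Fix a linear combination of them. To a subterm of sort $S$, associate the set of all $\lambda \in \field^S$ such that, in the value of the subterm, its part of the combination equals the combination of ports with coefficients $\lambda$. On these sets, a direct sum acts as a product, a quotient by $\mu$ adds the multiples of $\mu$, and a replacement takes an inverse image under a linear map. Hence \mso can guess and check the sets. The combination is zero exactly when the set at the root is nonempty. This defines the null predicate, and hence independence, proving Lemma~\ref{lem:evaluation}.

\emph{Pieces.} Write $\langle U \rangle$ for the span of a set $U$, and $\bar U$ for its complement. The piece of $U$ is the restriction to $U$, whose ports are a basis of $W_U = \langle U \rangle \cap \langle \bar U \rangle$. For Lemma~\ref{lem:merge}, take the direct sum of the two pieces, and quotient by the vectors $(w,-w)$ with $w \in \langle U_1 \rangle \cap \langle U_2 \rangle$. These are combinations of ports, since $w \in W_{U_1} \cap W_{U_2}$. The new ports are also combinations of the old ones: if $u_i \in \langle U_i \rangle$ and $u_1 + u_2 \in W_U$, then $u_1 = (u_1+u_2) - u_2$ is in $W_{U_1}$, and likewise $u_2$ is in $W_{U_2}$.

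\emph{Colours.} Let $U$ be the elements of a side. The colour of $X \subseteq U$ is the type of the side, extended with the $k$ sets that describe $X$. By Fact~\ref{fact:fv}, for large enough $r$, the colours of $X \subseteq U$ and $Y \subseteq \bar U$ determine whether $X \cup Y$ is independent. We bound $d = \dim W_U$ by a standard argument, compare~\cite{FMN19}. Take a basis $Y$ of $\bar U$, extend it to a basis $X_0 \cup Y$ of the matroid, and extend $X_0$ one element at a time to a basis of $U$. This takes $d$ steps, giving $X_0 \subset \cdots \subset X_d$. Each $X_i$ extends to a basis $X_i \cup Y_i$ of the matroid with $Y_i \subseteq Y$, and $X_j \cup Y_i$ is dependent for $j > i$. Thus $X_0,\ldots,X_d$ have distinct colours, and $d < |Q|$. Lemma~\ref{lem:sides} now follows as before.

\emph{The protocol.} Consider first the independence representation. After exchanging types, the players know their own elements. A \emph{candidate} of a player is a member of $\alg_n$ on these elements, with linearly independent ports named $1,\ldots,d$ for some $d < |Q|$. Two candidates with the same $d$ are \emph{glued} by taking the direct sum and identifying corresponding ports, which uses only operations of $\alg_n$.

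In a candidate, the \emph{state} of a set $X$ says whether $X$ is independent, and gives the subspace of $\field^d$ that describes the combinations of ports lying in $\langle X \rangle$. In the gluing, $X \cup Y$ is independent exactly when both sets are independent and their subspaces meet only in zero. The \emph{table} of a candidate is the set of all pairs (colour of $X$, state of $X$). The tables of two candidates therefore determine whether their gluing has the same independent sets as the output.

Each player announces the set of triples ($d$, table, congruence class) of their candidates. Some pair of candidates glues to the output, namely the two pieces with a common basis of $W_U$. The triples of such a pair can be identified from the transcript, and their classes determine whether the output is in $L$.

For the null representation, use linear combinations instead of sets in the tables. The state of a combination is its tuple of coordinates with respect to the ports, if it lies in their span, and is undefined otherwise. In the gluing, two combinations sum to zero exactly when their states are defined and sum to zero. The rest is unchanged.
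\end{proof}

\end{document}
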